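\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Kis}{\mathsf{Kis}}
\newcommand{\cv}{\mathbf c}
\newcommand{\ceven}{c_{\mathrm{even}}}
\newcommand{\codd}{c_{\mathrm{odd}}}
\newcommand{\Ceven}{C_{\mathrm{even}}}
\newcommand{\Codd}{C_{\mathrm{odd}}}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Asymptotics of Kiselman monoids and parity constants of posets]{Sharp asymptotics of Kiselman monoids\\ and the parity constants of finite posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Andrea and Stella proved that, for the Kiselman monoids $K_n$, the sequence $2^{-n/2}\log_2|K_n|$ has different limits along even and odd $n$.
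We determine the asymptotics of $|K_n|$ itself, with explicit leading constants and an expansion to all orders.
The expansion holds for the iterated Kiselman transforms of every nonempty finite poset $P$, and also counts their chains.

All the resulting growth constants are obtained from a single periodic function, which we show to be strictly monotone on a half-period.
It follows that the even and odd constants differ for \emph{every} $P$.
If $P$ has height $d$, the even constant is the larger one exactly when the integer nearest to $\log_2d$ is even.
\end{abstract}
\maketitle

\section*{Introduction}

The monoid $K_n$ is generated by idempotents $a_1,\dots,a_n$, subject to the relations
\[
 a_ia_ja_i=a_ja_ia_j=a_ja_i\qquad(1\le i<j\le n).
\]
The case $n=3$ comes from Kiselman's work on convexity~\cite{Ki}.
Kudryavtseva and Mazorchuk~\cite{KM} proved that every $K_n$ is finite, and that $|K_n|$ counts the words on $n$ ordered letters in which any two equal letters are separated by both a smaller and a larger one.

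D'Andrea and Stella showed in~\cite{DS1} that $2^{-n/2}\log_2|K_n|$ has limits $\ceven$ and $\codd$ along the two parities.
In~\cite{DS2} they proved that these limits differ, by about $2\cdot10^{-6}$.
Their method is to recover $K_n$, with its suffix order, from a one-point poset by iterating an operation $P\mapsto\Kis(P)$, the \emph{Kiselman transform}.
Their estimates determine $\log_2|K_n|$ up to an error $O(n)$.
For a general finite poset, they state without proof that the limits
\[
 \ceven^P=\lim_{n\text{ even}}2^{-n/2}\log_2|\Kis^n(P)|,\qquad
 \codd^P=\lim_{n\text{ odd}}2^{-n/2}\log_2|\Kis^n(P)|
\]
exist, and they show that these can only depend on the height of $P$, that is, on the largest cardinality of a chain.

Here we pass from logarithms to the cardinalities themselves, and we extend the separation of the two constants to all posets.
In Section~\ref{sec:bottcher} we construct explicit functions $\Psi,A_0,A_1,\dots$, which are real-analytic, even and $2$-periodic.
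In Section~\ref{sec:expansion} we prove that, if $P$ has height $d\ge1$ and contains $\cv_d(P)$ chains with $d$ elements, then there is a complete asymptotic expansion
\[
 |\Kis^n(P)|\sim \cv_d(P)\,\frac{2^{\Psi(x)\sqrt N}}{N^{1/4}}
 \left(A_0(x)+\frac{A_1(x)}{\sqrt N}+\frac{A_2(x)}{N}+\cdots\right),
 \qquad N=2^nd,\quad x=\log_2N.
\]
Theorem~\ref{thm:expansion} also gives the number of $p$-element chains in $\Kis^n(P)$, uniformly for $p\le 2^n/n^3$.
For Kiselman monoids the first term reads
\begin{equation}\label{eq:Kn}
 |K_n|=\bigl(1+O(2^{-n/2})\bigr)\cdot
 \begin{cases}
 \Ceven\,2^{\ceven2^{n/2}-n/4}&\text{if $n$ is even},\\
 \Codd\,2^{\codd2^{n/2}-n/4}&\text{if $n$ is odd},
 \end{cases}
\end{equation}
where $\Ceven=A_0(0)$ and $\Codd=A_0(1)$ are both close to $0.2167$.
We evaluate them in the Appendix.

The inequality of~\cite{DS2} now says that $\Psi(0)>\Psi(1)$.
In Section~\ref{sec:separation} we prove that $\Psi$ is strictly decreasing on the whole of $[0,1]$.
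Together with the irrationality of $\sqrt2$, this gives
\[
 \ceven^P\ne\codd^P\qquad\text{for every nonempty finite poset $P$},
\]
and determines the sign of the difference.
The ratio $\ceven^P/\codd^P$ comes arbitrarily close to $1$, so no fixed numerical precision would separate the constants for all heights.
Instead, we use the Schwarz--Pick lemma to show that the first harmonic of a certain Fourier series dominates all higher ones.
The size of this first harmonic is read from the certified bounds for $\ceven$ and $\codd$ in~\cite{DS2}, which we use and do not reprove.

The application of the saddle point method to doubly exponential sequences of polynomials goes back to Flajolet and Odlyzko~\cite{FO}.
Nearly constant periodic functions produced by iteration already appear in the work of Harris~\cite{Ha}.
For polynomial maps, Costin and Giacomin~\cite{CG} study them by means of B\"ottcher functions, and deduce the decay of their Fourier coefficients from a strip of analyticity.
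We follow the same principle, but need explicit bounds for both the width of the strip and the function on it.

\section{The chain recursion and its B\"ottcher function}\label{sec:bottcher}

\subsection{Chain vectors and their polynomials}

All posets are finite and nonempty.
The poset $\Kis(P)$ is obtained by adjoining to $P$ the pairs $(u,v)\in P^2$ with $u\le v$.
The new relations are $w\le(u,v)$ when $w\le u$ in $P$, and $(u,v)\le(u',v')$ when either $v\le u'$, or $u=u'$ and $v\le v'$.
If $P$ is a point, then $\Kis^n(P)$ is $K_n$ with its suffix order~\cite[Section~1]{DS2}.

We need three further facts from~\cite{DS2}.
Let $\cv_p(P)$ be the number of $p$-element chains in $P$, so that $\cv_1(P)=|P|$.
By~\cite[Theorem~2.1]{DS2},
\begin{equation}\label{eq:M}
 \cv_p(\Kis(P))=\sum_{q\ge1}M_{pq}\,\cv_q(P),\qquad M_{pq}=M_{qp}=\binom{p+q}{2p-q}.
\end{equation}
Next, set
\[
 f_{m,q}(s)=\sum_{p\ge1}(M^m)_{pq}s^p,\qquad
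 h(\lambda)=\lambda(1+\lambda),\qquad
 k(\lambda)=\frac{\lambda^2}{1+\lambda}=\frac1{h(1/\lambda)}.
\]
Each $f_{m,q}$ is a polynomial with nonnegative coefficients, and $f_{0,q}(s)=s^q$.
If $\lambda_\pm$ are the two solutions of $k(\lambda)=s$, then~\cite[Section~3.1]{DS2}
\begin{equation}\label{eq:rec}
 f_{m+1,q}(s)=\frac{\lambda_+f_{m,q}(h(\lambda_+))-\lambda_-f_{m,q}(h(\lambda_-))}{\lambda_+-\lambda_-}.
\end{equation}
This is stated there for $s>0$.
Since both sides are polynomials in $s$, it holds for all complex $s\ne0,-4$.
Finally, the certified enclosures at the end of~\cite[Section~3.3]{DS2} give
\begin{equation}\label{eq:numerical}
 \ceven>2.50625958,\qquad \codd<2.50625759.
\end{equation}
These two bounds will only be used in Section~\ref{sec:last}.

\subsection{The iteration in the complex domain}

Square roots, arguments and the logarithm $\ln$ take their principal values.
Put
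\[
 V=\{s\in\CC\setminus\{0\}:\Re(1/s)>-\tfrac14\},\qquad V_0=V\setminus(-\infty,0),
\]
and define, for $s\in V$,
\[
 y=y(s)=-\frac12+\sqrt{\frac14+\frac1s},\qquad
 \Phi(s)=h(1/y)=s^2(1+y)^3.
\]
Here $h(y)=1/s$ and $|\arg(y+\frac12)|<\pi/4$; in particular, $|\arg(1+y)|<\pi/4$.
The solutions of $k(\lambda)=s$ are $1/y$ and $-1/(1+y)$, so \eqref{eq:rec} becomes
\begin{equation}\label{eq:rec-y}
 f_{m+1,q}(s)=\frac{1+y}{1+2y}\,f_{m,q}(\Phi(s))+\frac y{1+2y}\,f_{m,q}\!\left(\frac{-y}{(1+y)^2}\right).
\end{equation}
On the positive axis, $\Phi$ is the map called $\Phi_+$ in~\cite{DS2}.
Differentiation gives
\begin{equation}\label{eq:logder}
 \frac{s\Phi'(s)}{\Phi(s)}=\frac{2+y}{1+2y}.
\end{equation}

\begin{lemma}\label{lem:invariant}
The map $\Phi$ sends $V$ into itself, and its iterates tend to $\infty$ locally uniformly, at least geometrically fast.
\end{lemma}

\begin{proof}
Write $y+\frac12=\xi+i\eta$, with $|\eta|<\xi$.
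Since $1/\Phi(s)=k(y)=y-1+1/(1+y)$, we have
\[
 \Re\frac1{\Phi(s)}+\frac14
 >\xi-\frac54+\frac{\xi+\frac12}{(\xi+\frac12)^2+\xi^2}
 =\frac{2(\xi-\frac12)^2(\xi+\frac14)+\frac1{16}}{(\xi+\frac12)^2+\xi^2}>0.
\]
Thus $z\mapsto1/\Phi(1/z)$ extends to a holomorphic self-map of the half-plane $\Re z>-\frac14$, which fixes $0$ with zero derivative.
The Schwarz lemma gives the second assertion.
\end{proof}

Write $s_m=\Phi^{\circ m}(s)$ and $y_m=y(s_m)$.
By the lemma, the formulas
\begin{equation}\label{eq:GW}
 G(s)=\ln s+3\sum_{m\ge0}2^{-m-1}\ln(1+y_m),\qquad
 W(s)=\prod_{m\ge0}\frac{1+y_m}{1+2y_m}
\end{equation}
define holomorphic functions on $V_0$, which commute with complex conjugation.
Moreover, $W$ has no zeros.
For $s>0$ we have $W(s)>0$ and
\begin{equation}\label{eq:bottcher}
 G(\Phi(s))=2G(s),\qquad G(s)>\ln s.
\end{equation}
Thus $e^G$ is the B\"ottcher function of $\Phi$, and $G/\ln2$ extends the function $g$ of~\cite{DS2}.

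\begin{proposition}\label{prop:G}
On $V_0$ one has $\Re G>0$ and
\begin{equation}\label{eq:Gprime}
 sG'(s)=\prod_{m\ge0}\frac{2+y_m}{2+4y_m}\ne0.
\end{equation}
If $\Im s>0$, then $\Im G(s)\ge0$.
Furthermore, locally uniformly on $V_0$,
\begin{equation}\label{eq:sm}
 y_m=O\bigl(e^{-2^m\Re G(s)}\bigr),\qquad
 s_m=\exp\Bigl(2^mG(s)+O\bigl(e^{-2^m\Re G(s)}\bigr)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Set $\ell_0=\ln s$ and $\ell_{m+1}=2\ell_m+3\ln(1+y_m)$.
Then $e^{\ell_m}=s_m$ and
\begin{equation}\label{eq:tail}
 2^mG(s)-\ell_m=3\sum_{j\ge m}2^{m-j-1}\ln(1+y_j)\longrightarrow0.
\end{equation}
As $\Re\ell_m\to+\infty$, this forces $\Re G>0$.
Since $y_m\sim1/s_m$, it also gives the first estimate in \eqref{eq:sm}, and substituting that estimate into \eqref{eq:tail} gives the second.
Formula \eqref{eq:Gprime} follows from \eqref{eq:logder} by differentiating $G=\lim2^{-m}\ell_m$.

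Suppose that $\Im s>0$.
It suffices to prove by induction that $\alpha_m=\Im\ell_m$ is positive, which is clear for $m=0$.
If $\alpha_m\ge\pi$, then $\alpha_{m+1}>2\pi-3\pi/4$.
If $0<\alpha_m<\pi$, then $\Im y_m<0$, and $1/s_m=y_m(1+y_m)$ yields
\[
 \alpha_m=-\arg y_m-\arg(1+y_m)>-2\arg(1+y_m).
\]
Hence $\alpha_{m+1}=2\alpha_m+3\arg(1+y_m)>\alpha_m/2>0$.
\end{proof}

\subsection{A family of periodic functions}

For real $t$ and $x$, set
\[
 \phi(t)=\ln\Phi(e^t),\qquad \gamma(t)=G(e^t),\qquad \Omega(t)=W(e^t)W(e^{-t}),
\]
\[
 S_x(t)=2^{-x/2}\gamma(t)+2^{x/2}\gamma(-t).
\]
On $(0,\infty)$ we have $\Phi=h\circ k^{-1}$, so $\phi$ is an increasing diffeomorphism of $\R$.
For $s=e^t$, each factor in \eqref{eq:Gprime} is positive and has negative derivative in $y_m$, while $y_m$ has negative derivative in $t$.
Therefore $\gamma'>0$ and $\gamma''>0$.
As $\gamma(t)>\max(0,t)$, the function $S_x$ has a unique minimum point $t_x$, which is nondegenerate and depends real-analytically on $x$.
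We define
\begin{equation}\label{eq:Psi}
 \Psi(x)=\frac{S_x(t_x)}{\ln2}=\frac1{\ln2}\,\min_{s>0}\bigl(2^{-x/2}G(s)+2^{x/2}G(1/s)\bigr).
\end{equation}
Near $t_x$, let $v$ be the increasing analytic coordinate such that $S_x(t)=S_x(t_x)+v^2/2$, and put
\begin{equation}\label{eq:Aj}
 \Omega(t)\,dt=\sum_{j\ge0}\omega_j(x)v^j\,dv,\qquad
 A_j(x)=\frac{(-1)^j(2j)!}{2^jj!\sqrt{2\pi}}\,\omega_{2j}(x).
\end{equation}
In particular,
\begin{equation}\label{eq:A0}
 A_0(x)=\frac{\Omega(t_x)}{\sqrt{2\pi S_x''(t_x)}}>0.
\end{equation}

\begin{proposition}\label{prop:periodic}
For all real $t$,
\begin{equation}\label{eq:invariance}
 \gamma(\phi(t))=2\gamma(t),\qquad \gamma(-\phi(t))=\tfrac12\gamma(-t),\qquad
 \Omega(\phi(t))\phi'(t)=\Omega(t).
\end{equation}
The functions $\Psi$ and $A_j$ are real-analytic, even and $2$-periodic.
The map $x\mapsto t_x$ is strictly increasing, with $t_0=0$ and $t_{\pm1}=\pm\ln2$.
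\end{proposition}

\begin{proof}
Let $s=e^t$ and $y=y(s)$.
From $\Phi(s)=h(1/y)$ we get $y(1/\Phi(s))=1/y$, and hence
\[
 \Phi(1/\Phi(s))=h(y)=1/s.
\]
The first two identities now follow from \eqref{eq:bottcher}.
We also obtain
\[
 W(\Phi(s))=\frac{1+2y}{1+y}\,W(s),\qquad W(1/\Phi(s))=\frac{1+y}{2+y}\,W(1/s),
\]
and multiplying these by \eqref{eq:logder} gives the third.

Consequently $S_{x+2}\circ\phi=S_x$, and $\phi$ preserves the form $\Omega(t)\,dt$.
This proves periodicity.
The identities $S_{-x}(-t)=S_x(t)$ and $\Omega(-t)=\Omega(t)$ show that $t_x$ is odd, that $\Psi$ is even, and that $\omega_j(-x)=(-1)^j\omega_j(x)$.
Analyticity follows from that of $t_x$.

Finally, $t_x$ solves $\gamma'(t)/\gamma'(-t)=2^x$, whose left-hand side is strictly increasing.
At $t=-\ln2$ we have $y=1$, $\phi(t)=\ln2$ and $\phi'(t)=1$.
Differentiating the first identity in \eqref{eq:invariance} there gives $\gamma'(\ln2)=2\gamma'(-\ln2)$, so that $t_1=\ln2$.
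\end{proof}

\section{A complete asymptotic expansion for the number of chains}\label{sec:expansion}

\subsection{The chain polynomials on a circle}

For $s>0$, the two weights in \eqref{eq:rec-y} are positive with sum $1$, and $y/(1+y)^2<\Phi(s)$.
Hence $f_{m+1,q}(s)\le f_{m,q}(\Phi(s))$.
Iterating and using \eqref{eq:bottcher}, we obtain
\begin{equation}\label{eq:upper}
 |f_{m,q}(z)|\le f_{m,q}(r)\le e^{q2^mG(r)}\qquad(r>0,\ |z|\le r).
\end{equation}

\begin{lemma}\label{lem:circle}
For every sufficiently small $\theta_0>0$ there is $\delta>0$ such that, uniformly for $m,q\ge1$ and $s=re^{i\theta}$ with $\frac12\le r\le2$,
\begin{align}
 f_{m,q}(s)&=W(s)e^{q2^mG(s)}\bigl(1+O(qe^{-\delta2^m})\bigr)
 &&\text{if }|\theta|\le\theta_0\text{ and }q\le e^{\delta2^m},\label{eq:major}\\
 f_{m,q}(s)&=O\bigl(e^{q2^m(G(r)-\delta)}\bigr)
 &&\text{if }\theta_0\le|\theta|\le\pi.\label{eq:minor}
\end{align}
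\end{lemma}

\begin{proof}
Let $W_l$ be the product of the first $l$ factors of $W$.
Repeated use of \eqref{eq:rec-y} gives
\begin{equation}\label{eq:unfolded}
 f_{m,q}(s)=W_m(s)s_m^q+\sum_{l=0}^{m-1}\frac{W_l(s)\,y_l}{1+2y_l}\,
 f_{m-l-1,q}\!\left(\frac{-y_l}{(1+y_l)^2}\right).
\end{equation}
For positive $s$ we have $y_l/(1+y_l)^2\le\frac14$, and $y_l\to0$ locally uniformly on $V$.
If $\theta_0$ is small, it follows that for $|\theta|\le\theta_0$ and all $l$,
\[
 \left|\frac{y_l}{(1+y_l)^2}\right|\le\frac13,\qquad \Re G(s)\ge G(\tfrac13).
\]
The series $\sum_l|W_ly_l/(1+2y_l)|$ is uniformly bounded on this compact set.
By \eqref{eq:upper}, the sum in \eqref{eq:unfolded} is therefore $O(e^{q2^{m-1}G(1/3)})$.
Applying \eqref{eq:sm} to the first term proves \eqref{eq:major} for any $0<\delta\le\frac12G(\frac13)$.

Now let $\theta_0\le|\theta|\le\pi$.
A solution of $k(\lambda)=s$ cannot be positive, so
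\[
 |\lambda|^2=r|1+\lambda|<r(1+|\lambda|).
\]
Thus $k(|\lambda|)<r$, whence $|h(\lambda)|\le h(|\lambda|)<\Phi(r)$.
By compactness, after decreasing $\delta$, we have $G(h(|\lambda_\pm|))\le2G(r)-2\delta$.
The weights in \eqref{eq:rec} are bounded, because $|\lambda_+-\lambda_-|^2=|s|\,|s+4|\ge1$.
Now \eqref{eq:rec} and \eqref{eq:upper} give \eqref{eq:minor}.
\end{proof}

\subsection{A saddle point computation}

In~\cite{DS2}, the symmetry of $M$ is used to write $|K_n|$ as a squared norm.
We similarly write an arbitrary entry of $M^n$ as a scalar product, splitting $M^n$ so that the saddle point stays in $[\frac12,2]$.

\begin{proposition}\label{prop:entries}
Fix $J\ge1$, and put $N=pq2^n$ and $x=n+\log_2(q/p)$.
As $n\to\infty$, uniformly for $1\le p,q\le2^n/n^3$,
\[
 (M^n)_{pq}=\frac{2^{\Psi(x)\sqrt N}}{N^{1/4}}
 \Biggl(\sum_{j=0}^{J-1}\frac{A_j(x)}{N^{j/2}}+O(N^{-J/2})\Biggr).
\]
\end{proposition}

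\begin{proof}
Choose integers $a,b$ with $a+b=n$ and $b-a+\log_2(q/p)\in[-1,1]$.
By periodicity we may replace $x$ by this last number.
Then $|t_x|\le\ln2$ and
\begin{equation}\label{eq:split}
 p2^a=2^{-x/2}\sqrt N,\qquad q2^b=2^{x/2}\sqrt N.
\end{equation}
In particular $2^a,2^b\ge\sqrt{n^3/2}$, so $a,b\ge1$ for large $n$.
Since $M$ is symmetric,
\begin{equation}\label{eq:parseval}
 (M^n)_{pq}=\sum_l(M^a)_{lp}(M^b)_{lq}
 =\frac1{2\pi}\int_{-\pi}^{\pi}f_{a,p}(e^{t_x+i\theta})\,f_{b,q}(e^{-t_x-i\theta})\,d\theta.
\end{equation}

Fix a small $\theta_0$ as in Lemma~\ref{lem:circle}.
We may assume that, for all $x\in[-1,1]$, the function $v$ is a holomorphic coordinate on $|t-t_x|<2\theta_0$, and that it maps the segment $t=t_x+i\theta$, $|\theta|\le\theta_0$, into the double cone $|\Re v|\le\frac12|\Im v|$.
On this segment we then have $\Re S_x(t)\le S_x(t_x)$.

By \eqref{eq:minor} and \eqref{eq:split}, the range $|\theta|\ge\theta_0$ contributes $O(e^{\sqrt N(S_x(t_x)-\delta)})$ to \eqref{eq:parseval}.
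On the remaining range, \eqref{eq:major} applies for large $n$, and the integrand equals
\[
 \Omega(t)e^{\sqrt NS_x(t)}\bigl(1+O(\varepsilon_n)\bigr),\qquad
 \varepsilon_n=2^ne^{-\delta\sqrt{n^3/2}}.
\]
As $N\le8^n$, the quantity $\varepsilon_n$ decays faster than every power of $N$.
Up to an error with this same property, $e^{-\sqrt NS_x(t_x)}(M^n)_{pq}$ therefore equals
\[
 \frac1{2\pi i}\int_{t_x-i\theta_0}^{t_x+i\theta_0}e^{\sqrt Nv^2/2}\,\Omega(t)\,dt.
\]
In the coordinate $v$, the path may be replaced by a fixed segment of the imaginary axis centred at $0$, at a cost exponentially small in $\sqrt N$.
Put $v=i\tau$ and expand \eqref{eq:Aj} with remainder $O(\tau^{2J})$.
The odd terms integrate to zero, while
\[
 \frac{\omega_{2j}(x)}{2\pi}\int_{\R}(i\tau)^{2j}e^{-\sqrt N\tau^2/2}\,d\tau=A_j(x)N^{-1/4-j/2}.
\]
The remainder contributes $O(N^{-1/4-J/2})$.
All estimates are uniform for $x\in[-1,1]$.
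\end{proof}

\subsection{Iterated transforms of a finite poset}

\begin{theorem}\label{thm:expansion}
Fix a poset $P$ of height $d$ and an integer $J\ge1$.
Put $N=pd2^n$ and $x=n+\log_2(d/p)$.
As $n\to\infty$, uniformly for $1\le p\le2^n/n^3$,
\[
 \cv_p(\Kis^n(P))=\cv_d(P)\,\frac{2^{\Psi(x)\sqrt N}}{N^{1/4}}
 \Biggl(\sum_{j=0}^{J-1}\frac{A_j(x)}{N^{j/2}}+O(N^{-J/2})\Biggr).
\]
In particular, the parity constants of $P$ exist and are given by
\begin{equation}\label{eq:cP}
 \ceven^P=\sqrt d\,\Psi(\log_2d),\qquad \codd^P=\sqrt d\,\Psi(1+\log_2d).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:M}, we have $\cv_p(\Kis^n(P))=\sum_{q\le d}(M^n)_{pq}\cv_q(P)$.
Proposition~\ref{prop:entries} evaluates the term $q=d$.
Keep the values of $a$, $b$ and $x\in[-1,1]$ chosen in its proof for that term.
If $q<d$, the first equality in \eqref{eq:parseval} and the bound \eqref{eq:upper} give
\[
 (M^n)_{pq}\le f_{a,p}(e^{t_x})f_{b,q}(e^{-t_x})
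 \le\exp\bigl(\sqrt NS_x(t_x)-2^b\gamma(-t_x)\bigr).
\]
Since $2^b\ge\sqrt N/(d\sqrt2)$ and $\gamma(-t_x)\ge G(\frac12)$, these terms are absorbed by the error.
The case $p=1$ yields \eqref{eq:cP}.
\end{proof}

When $P$ is a point we obtain \eqref{eq:Kn}, with $\ceven=\Psi(0)$ and $\codd=\Psi(1)$.
The theorem also sharpens~\cite[Proposition~2.2]{DS2}, where the ratio $|\Kis^n(P)|/|\Kis^n(Q)|$ is bounded for two posets of the same height $d$: this ratio converges to $\cv_d(P)/\cv_d(Q)$.

\section{The constants $\ceven^P$ and $\codd^P$ never coincide}\label{sec:separation}

The monotonicity of $\Psi$ will be deduced from that of the product $\gamma(t)\gamma(-t)$ on $[0,\ln2]$.
By \eqref{eq:invariance}, this product is invariant under $\phi$.
We look for a coordinate in which it is periodic and extends to a wide strip.

\subsection{A sector of analyticity}

Set $\Theta=\arccos(3/11)$, so that $1.2945<\Theta<\pi/2$.

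\begin{lemma}\label{lem:sector}
If $\lambda\neq0$ and $|\arg\lambda|<\Theta$, then $h(\lambda)\in V_0$, and $\Im h(\lambda)$ has the same sign as $\Im\lambda$.
\end{lemma}

\begin{proof}
We have $\Im h(\lambda)=(1+2\Re\lambda)\Im\lambda$.
This proves the claim on signs, and shows that $h(\lambda)$ is not a negative real number.
Write $1/\lambda=re^{i\theta}$ and $c=\cos\theta>3/11$.
Since $1/h(\lambda)=k(re^{i\theta})$,
\[
 |1+re^{i\theta}|^2\left(4\Re\frac1{h(\lambda)}+1\right)=4cr^3+(8c^2-3)r^2+2cr+1.
\]
The right-hand side increases with $c>0$.
Its value at $c=3/11$, multiplied by $121$, is exactly
\[
 132r^3-291r^2+66r+121=(r-1.35)^2(132r+65.4)+2.01\,r+1.8085,
\]
which is positive for $r>0$.
\end{proof}

\subsection{Uniformization of an invariant curve}

\begin{proposition}\label{prop:strip}
There exist $L>8.45$ and an increasing real-analytic diffeomorphism $T:\R\to\R$, with $T(0)=0$ and $T(\pi)=\ln2$, such that
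\[
 F(\zeta)=\ln\bigl(\gamma(T(\zeta))\,\gamma(-T(\zeta))\bigr)
\]
extends to an even, $2\pi$-periodic holomorphic function on $|\Im\zeta|<L$ satisfying $|\Im F|<\pi/2$.
\end{proposition}

\begin{proof}
The real-analytic arc $\Gamma=\{(\gamma(t),\gamma(-t)):t\in\R\}$ lies in the open set
\[
 U=\{(X,Y)\in\CC^2:\Re X>0,\ \Re Y>0,\ \Re(XY)>0\}.
\]
Both $U$ and $\Gamma$ are preserved by the maps
\[
 \sigma(X,Y)=(2X,Y/2),\qquad \iota(X,Y)=(Y,X),\qquad \kappa(X,Y)=(\overline X,\overline Y).
\]
By \eqref{eq:invariance}, these act on $\Gamma$ as $t\mapsto\phi(t)$, $t\mapsto-t$ and the identity, respectively.
Notice that $\phi(t)>t$.

We continue $\Gamma$ analytically inside $U$ in the usual way.
The germs of nonsingular complex curves at points of $U$ form a Hausdorff complex manifold of dimension one, with many components.
A chart around a germ consists of the germs of a representative at nearby points, and the Hausdorff property follows from the identity theorem.
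Identify $\Gamma$ with the arc formed by the germs of its complexification, and let $\mathcal R$ be the component containing it.
Then $\sigma$ and $\iota$ act holomorphically on the Riemann surface $\mathcal R$, and $\kappa$ acts antiholomorphically.
The function $X$ is nonconstant on $\mathcal R$ and has positive real part, so the universal cover of $\mathcal R$ is a disc.

Choose a lift $\widetilde\Gamma$ of the arc $\Gamma$, and lift the three maps so that they act on $\widetilde\Gamma$ as they do on $\Gamma$.
The lifts are hyperbolic isometries.
The lift of $\kappa$ reverses orientation and fixes $\widetilde\Gamma$ pointwise, so $\widetilde\Gamma$ is contained in a geodesic.
The lift of $\sigma$ is then a nontrivial translation along this geodesic.
As it maps $\widetilde\Gamma$ onto itself, $\widetilde\Gamma$ is the whole geodesic.

We may thus identify the universal cover with a strip $|\Im\zeta|<L$, in such a way that $\widetilde\Gamma=\R$, the point $t=0$ corresponds to $\zeta=0$, and $\sigma$ lifts to $\zeta\mapsto\zeta+2\pi$.
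Let $t=T(\zeta)$ be the resulting increasing parametrization of $\Gamma$.
The lift of $\iota$ fixes $0$ and reverses $\R$, so it is $\zeta\mapsto-\zeta$.
Both $\sigma$ and $\iota$ send $t=-\ln2$ to $t=\ln2$, whence $T(\pm\pi)=\pm\ln2$.
The function $\ln(XY)$ is invariant under $\sigma$ and $\iota$, and its imaginary part lies in $(-\pi/2,\pi/2)$.
Its lift is the required extension of $F$.

It remains to bound $L$.
By Lemma~\ref{lem:sector} and \eqref{eq:Gprime}, the map
\[
 u\longmapsto(X,Y)=\bigl(\tfrac12G(h(e^u)),\,G(h(e^{-u}))\bigr)
\]
is a holomorphic immersion of the strip $|\Im u|<\Theta$.
Lemma~\ref{lem:sector} and Proposition~\ref{prop:G} also give $\Re X>0$, $\Re Y>0$ and $\Im X\cdot\Im Y\le0$, so its image lies in $U$.
For real $u$, it takes the value $(G(s),G(1/s))\in\Gamma$, where $s=k(e^u)$.
It therefore defines a holomorphic map to $\mathcal R$, which lifts to a map
\[
 \{|\Im u|<\Theta\}\longrightarrow\{|\Im\zeta|<L\}
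\]
preserving the real axis.
Let $\rho=(1+\sqrt5)/2$.
Since $k(1)=\frac12$ and $k(\rho)=1$, the lift sends $0$ to $-\pi$ and $\ln\rho$ to $0$.
The hyperbolic metric of a strip of half-width $w$ has density $\pi/(2w)$ along the central line, which is a geodesic.
The Schwarz--Pick lemma hence gives $\pi/L\le(\ln\rho)/\Theta$, that is,
\[
 L\ge\frac{\pi\Theta}{\ln\rho}>\frac{1.2945\,\pi}{0.48122}>8.45.\qedhere
\]
\end{proof}

\subsection{Separation for every height}\label{sec:last}

\begin{theorem}\label{thm:monotone}
One has $\Psi'(x)<0$ for $0<x<1$.
\end{theorem}

\begin{proof}
Write $F(\zeta)=\sum_{j\ge0}\beta_j\cos j\zeta$, with real $\beta_j$.
For $0<\eta<L$,
\[
 \Im F(\xi+i\eta)=-\sum_{j\ge1}\beta_j\sinh(j\eta)\sin(j\xi).
\]
Since $|\Im F|<\pi/2$, we get $|\beta_j|\sinh(j\eta)\le\frac12\int_0^{2\pi}|\sin j\xi|\,d\xi=2$.
Taking $\eta=8.45$ yields
\begin{equation}\label{eq:higher}
 4|\beta_2|\le\frac8{\sinh16.9}<7.4\cdot10^{-7},\qquad
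 \sum_{j\ge3}(j^2+1)|\beta_j|\le\sum_{j\ge3}\frac{2(j^2+1)}{\sinh(8.45j)}<10^{-9}.
\end{equation}

On the other hand, $t_0=0$, $t_1=\ln2$ and $\gamma(\ln2)=2\gamma(-\ln2)$, so that
\[
 \ceven\ln2=S_0(0)=2e^{F(0)/2},\qquad \codd\ln2=S_1(\ln2)=2e^{F(\pi)/2}.
\]
By \eqref{eq:numerical},
\[
 \sum_{j\text{ odd}}\beta_j=\frac{F(0)-F(\pi)}2=\ln\frac{\ceven}{\codd}>7.9\cdot10^{-7}.
\]
Together with \eqref{eq:higher}, this shows that $\beta_1>\sum_{j\ge2}j^2|\beta_j|$.
For $0<\xi<\pi$ we have $|\sin j\xi|\le j\sin\xi$, and therefore
\[
 -F'(\xi)=\sum_{j\ge1}j\beta_j\sin j\xi\ge\Bigl(\beta_1-\sum_{j\ge2}j^2|\beta_j|\Bigr)\sin\xi>0.
\]
Thus $\gamma(t)\gamma(-t)$ has negative derivative on $(0,\ln2)$.

If $0<x<1$, then $t=t_x$ lies in this interval and satisfies $\gamma'(t)=2^x\gamma'(-t)$.
Differentiating \eqref{eq:Psi} and using $S_x'(t_x)=0$, we conclude that
\[
 \Psi'(x)=\frac{2^{x/2}\gamma(-t)-2^{-x/2}\gamma(t)}2
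 =\frac{\gamma'(t)\gamma(-t)-\gamma(t)\gamma'(-t)}{2^{1+x/2}\,\gamma'(-t)}<0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:separation}
Let $P$ be any nonempty finite poset, and let $d$ be its height.
Then $\ceven^P\ne\codd^P$, and
\[
 \ceven^P>\codd^P
 \quad\Longleftrightarrow\quad
 \frac{4^l}{\sqrt2}<d<4^l\sqrt2\ \text{ for some integer }l\ge0.
\]
Both constants belong to the interval $[\codd\sqrt d,\,\ceven\sqrt d]$.
They are its endpoints if $d$ is a power of $2$, and lie in its interior otherwise.
\end{theorem}

\begin{proof}
Let $\Delta\in[0,1]$ be the distance from $\log_2d$ to the nearest even integer.
By \eqref{eq:cP} and Proposition~\ref{prop:periodic},
\[
 \ceven^P=\sqrt d\,\Psi(\Delta),\qquad \codd^P=\sqrt d\,\Psi(1-\Delta).
\]
Theorem~\ref{thm:monotone} shows that $\ceven^P-\codd^P$ has the sign of $\frac12-\Delta$.
The equality $\Delta=\frac12$ is impossible, as it would make $d$ a rational multiple of $\sqrt2$.
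The last assertions follow from the same theorem, since $\Delta\in\{0,1\}$ exactly when $d$ is a power of $2$.
\end{proof}

Thus the even constant is the larger one for the heights $1$, $3$--$5$, $12$--$22$, $46$--$90$, and so on, while the odd constant is the larger one for $2$, $6$--$11$, $23$--$45$, and so on.
The numbers $\log_2d$ are dense modulo $2$.
Hence the ratios $\ceven^P/\codd^P$ form a dense subset of $[\codd/\ceven,\,\ceven/\codd]$, although none of them equals $1$.

\appendix
\section{Evaluation of the leading constants}

We make \eqref{eq:A0} explicit at $x=0$ and $x=1$.
Since $y(\frac12)=1$, we have $W(\frac12)=\frac23W(2)$, and \eqref{eq:logder} gives $\phi'(-\ln2)=1$ and $\phi''(-\ln2)=\frac29$.
Differentiating $\gamma\circ\phi=2\gamma$ twice at $-\ln2$, we find that $2\gamma''(-\ln2)=\gamma''(\ln2)+\frac29\gamma'(\ln2)$.
Consequently,
\[
 \Ceven=\frac{W(1)^2}{\sqrt{4\pi\gamma''(0)}},\qquad
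 \Codd=\frac{2W(2)^2}{3\sqrt{2\sqrt2\,\pi\bigl(\gamma''(\ln2)+\frac19\gamma'(\ln2)\bigr)}}.
\]
The products \eqref{eq:GW} and \eqref{eq:Gprime} converge doubly exponentially fast.
The following values come from truncating them.
They are not certified enclosures, and no proof above depends on them.
\[
\begin{array}{c|ccc}
 s&W(s)&\gamma'(\ln s)&\gamma''(\ln s)\\ \hline
 1&0.60230&0.44010&0.22298\\
 2&0.72320&0.59824&0.22489
\end{array}
\]
One obtains $\Ceven\approx0.21671$ and $\Codd\approx0.21670$.
For $n=6,8,13,14$, the ratio of the exact value of $|K_n|$ in~\cite{OEIS} to the main term of \eqref{eq:Kn} is approximately $1.0096$, $1.0046$, $1.0008$ and $1.0006$, respectively.

\end{document}
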